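\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}_n^{(k)}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of large deviations for cliques\\ in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an inhomogeneous random graph with power-law weights of index $\alpha\in(1,2)$, a few large hubs can push the number of $k$-cliques above its mean by a constant factor. Michielan, Stegehuis and Zwart showed that for $\alpha>2-2/k$, this deviation is as likely, up to constants, as the appearance of $k-2$ hubs of a critical size. We give a short, self-contained proof of their theorem. The upper bound is one moment estimate that averages over weights and edges together, and the lower bound uses only binomial random variables. The same estimate gives the logarithmic upper tail of the number of copies of any fixed graph, at every continuity point of the rate. At those points this confirms a conjecture of the same authors.
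\end{abstract}

\section{Introduction}
Random graphs with power-law vertex weights are standard models for networks with very uneven degrees~\cite{CL}. When the weights have infinite variance, the graph is sparse and yet its expected number of cliques of any fixed size grows polynomially~\cite{JLS}. We consider the probability that this number exceeds its mean by a constant factor.

For Erd\H{o}s--R\'enyi graphs, such upper tails have a long history. Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} bounded high moments of a subgraph count by adding one copy of the subgraph at a time. For triangles, the logarithmic gap that this leaves was closed by Chatterjee~\cite{Cha} and by DeMarco and Kahn~\cite{DK}. Harel, Mousset and Samotij~\cite{HMS} later made the moment argument sharp by running it on the event that the structures responsible for a deviation are absent.

Under heavy-tailed weights, the responsible structures are hubs. This was shown for the number of edges~\cite{SZedges}, for the giant component~\cite{JZ}, and for triangles by Stegehuis and Zwart~\cite{SZ}. Michielan, Stegehuis and Zwart~\cite{MSZ} then found the order of the upper tail for $k$-cliques. Their proof, the only one we know, has two stages. The first treats the expected clique count given the weights. It uses concentration of the empirical weight distribution and an induction on $k$ that starts from the triangle theorem of~\cite{SZ}. The second treats the edges, using an inequality from~\cite{Cha} and a bound from~\cite{SZ} on the number of triangles through an edge.

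In this paper we replace both stages by one application of the moment argument of~\cite{JOR}. As in~\cite{HMS}, we restrict the moment to a suitable event. Here the event says that there are few large weights; that boundedly many weights exceed $n^{1/\alpha+\delta}$, outside an event of arbitrarily small polynomial probability, was already used in~\cite{SZ}. The point of our proof is that the weights are never conditioned on as a whole. Each added clique reveals only its own weights and edges. The cliques revealed so far then help to build a new one only through sets of $k-2$ hubs, up to a negligible error. Beyond elementary calculus, the clique proof uses only the inequalities of Markov and Chebyshev.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and ``with high probability'' means with probability tending to one. The symbols $O$, $\Omega$, $\Theta$ and $o$ refer to $n\to\infty$ with all constant parameters fixed, and $n$ is always assumed large. The letter $C$ denotes a positive constant that may change from line to line and depends only on the model and on $k$.

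\paragraph{Organization of the paper.}
Section~\ref{sec:results} contains the model and the statements, and Section~\ref{sec:discussion} comments on them. Section~\ref{sec:cliques} is the complete proof of the clique theorem. Section~\ref{sec:subgraphs} treats general subgraphs and is not needed for cliques.

\section{Main results}\label{sec:results}
\subsection{Model}
Fix $\alpha\in(1,2)$. The vertices $i\in[n]$ carry independent weights $W_i$, distributed as a random variable $W\ge1$ with mean $\mu$. Given the weights, each pair $\{i,j\}$ is an edge with probability $p_n(W_i,W_j)$, independently of the other pairs. We assume that there is a constant $\kappa\ge 1$ such that, for all $x,y\ge1$,
\begin{gather}
\kappa^{-1}x^{-\alpha}\le \prob(W>x)\le \kappa x^{-\alpha},\label{eq:tail}\\
\kappa^{-1}\min\Big(\frac{xy}{n},1\Big)\le p_n(x,y)\le\kappa\min\Big(\frac{xy}{n},1\Big).\label{eq:kernel}
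\end{gather}
This includes the model of~\cite{MSZ}, in which $W$ has density $\alpha x^{-\alpha-1}(1+o(1))$ and $p_n(x,y)=\Theta(\min(xy/(\mu n),1))$.

\subsection{Large deviations for clique counts}
Let $\K$ be the number of $k$-cliques and let $m_n^{(k)}=\E[\K]$. The order of the mean is known (see~\cite{JLS}), but we include a short proof.

\begin{lemma}\label{lem:mean}
For every $k\ge3$, we have $m_n^{(k)}=\Theta(n^{k(2-\alpha)/2})$.
\end{lemma}

We abbreviate $m=m_n^{(k)}$ and consider an excess of $am$ cliques, where $a=a(n)$ satisfies
\begin{equation}\label{eq:range}
a\ge a_0\quad\text{and}\quad am\le n^{\gamma_0}\qquad\text{for some constants $a_0>0$ and $\gamma_0<1$.}
\end{equation}
If $\alpha>2-2/k$, then $k(2-\alpha)/2<1$, so every fixed $a>0$ satisfies~\eqref{eq:range}.

Let $f_n(x_1,\dots,x_k)=\prod_{i<j}\min(x_ix_j/(\mu n),1)$, and let $W'$ be an independent copy of $W$. The critical hub size of~\cite{MSZ} is
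\[
c_a(n)=\inf\{z>0: I_n(z)>am\},\qquad\text{where}\quad I_n(z)=\binom n2\,\E[f_n(W,W',z,\dots,z)].
\]
We work with an explicit scale $b$ and a corresponding probability $q$, defined by
\begin{equation}\label{eq:b}
n\,(b/n)^{2(\alpha-1)}=am,\qquad q=nb^{-\alpha}.
\end{equation}

\begin{lemma}\label{lem:scale}
Let $k\ge3$ and assume~\eqref{eq:range}. Then $n^{1/\alpha+\delta}\le b\le n^{1-\delta}$ for some constant $\delta>0$. Moreover $c_a(n)=\Theta(b)$, and hence $n\prob(W>c_a(n))=\Theta(q)$.
\end{lemma}

The main result is Theorem~2.3 of~\cite{MSZ}, together with its extension to growing $a$.

\begin{theorem}\label{thm:cliques}
Let $k\ge3$ and $2-2/k<\alpha<2$. Let $a>0$ be fixed or, more generally, let $a=a(n)$ satisfy~\eqref{eq:range}. Then
\[
\prob\big(\K>(1+a)m_n^{(k)}\big)=\Theta\Big(\big(n\prob(W>c_a(n))\big)^{k-2}\Big).
\]
\end{theorem}

For fixed $a$, this probability has order $n^{(k-2)(1-\alpha\alpha^*)}$, where $\alpha^*=1-\frac{2-k(2-\alpha)}{4(\alpha-1)}$. The choice $a=n^\gamma/m-1$ gives the order of $\prob(\K>n^\gamma)$ for all $k(2-\alpha)/2<\gamma<1$.

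\subsection{Deviations for subgraph counts}
Let $H$ be a graph with vertex set $[k]$ and edge set $E_H$. Let $N(H)$ be the number of copies of $H$ in the random graph, and let $C^{(n)}(H)=\E[N(H)\mid W_1,\dots,W_n]$. For $\beta\in[0,1]^k$, put
\[
\Psi(\beta)=\sum_{i\in[k]}\min(1-\alpha\beta_i,0),\qquad
\Phi(\beta)=\sum_{i\in[k]}\max(1-\alpha\beta_i,0)+\sum_{\{i,j\}\in E_H}\min(\beta_i+\beta_j-1,0).
\]
The rate introduced in~\cite{MSZ} is
\[
R(\gamma)=\max\{\Psi(\beta):\beta\in[0,1]^k,\ \Phi(\beta)\ge\gamma\},\qquad\text{with }\max\emptyset=-\infty.
\]
It is non-increasing and, by compactness, left-continuous. We write $R(\gamma+)$ for its limit from the right.

\begin{theorem}\label{thm:subgraphs}
Let $H$ be any graph, let $\gamma>0$, and let $X$ be either $N(H)$ or $C^{(n)}(H)$. Then
\[
R(\gamma+)\le\liminf_{n\to\infty}\frac{\log\prob(X>n^\gamma)}{\log n}\le\limsup_{n\to\infty}\frac{\log\prob(X>n^\gamma)}{\log n}\le R(\gamma).
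\]
In particular, the limit exists and equals $R(\gamma)$ unless $R$ jumps at $\gamma$.
\end{theorem}

\section{Discussion}\label{sec:discussion}
\paragraph{Unconditional subgraph counts.}
Theorem~2.4 of~\cite{MSZ} gives the limit $R(\gamma)$ for $C^{(n)}(H)$ under a structural assumption on $H$, and the same limit is conjectured there for $N(H)$. Theorem~\ref{thm:subgraphs} gives both, for every $H$, away from the jumps of $R$.

\paragraph{Jumps of the rate.}
The statement in~\cite{MSZ} does not exclude the jumps, but an exception is needed. At a jump, the number of hubs required can depend on the constants in the model, as it does for triangles at $\alpha=4/3$ in~\cite{SZ}. Remark~\ref{rem:jump} gives an example in which the limit is not $R(\gamma)$.

\paragraph{Leading constants.}
Like the theorem of~\cite{MSZ}, Theorem~\ref{thm:cliques} determines the probability up to a constant factor. For triangles in the Chung--Lu model, \cite{SZ} obtains exact asymptotics and allows slowly varying corrections to~\eqref{eq:tail}. We do not reprove those refinements.

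\section{LD for cliques (proof of Theorem~\ref{thm:cliques})}\label{sec:cliques}

\subsection{Expected counts and the hub scale}
The upper bound in~\eqref{eq:tail} holds for all $x>0$. Comparing tails, every non-decreasing $g\ge0$ on $(0,\infty)$ therefore satisfies
\begin{equation}\label{eq:dom}
\E[g(W)]\le\kappa\alpha\int_0^\infty g(x)x^{-\alpha-1}\dd x .
\end{equation}
For $w>0$, let $h_w(x)=\min(wx/n,1)$. Since $1<\alpha<2$, \eqref{eq:dom} gives $\E[Wh_w(W)]\le C(w/n)^{\alpha-1}$. Consequently,
\begin{align}
n^2\,\E\big[\min(WW'/n,1)\,h_w(W)h_w(W')\big]&\le n\,\big(\E[Wh_w(W)]\big)^2\le Cn(w/n)^{2(\alpha-1)},\label{eq:tri}\\
n\,\E\big[h_w(W)^2\big]&\le w\,\E[Wh_w(W)]\le Cn(w/n)^{\alpha}.\label{eq:codeg}
\end{align}
Up to constants, \eqref{eq:tri} bounds the expected number of triangles through a vertex of weight at most $w$, and~\eqref{eq:codeg} bounds the expected number of common neighbors of two such vertices.

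\begin{proof}[Proof of Lemma~\ref{lem:mean}]
We must show that $k$ given vertices form a clique with probability $\Theta(n^{-k\alpha/2})$. The lower bound follows by requiring all $k$ weights to exceed $\sqrt n$. For the upper bound, use~\eqref{eq:kernel}, apply~\eqref{eq:dom} to each weight, and substitute $x_i=\sqrt n\,e^{u_i}$. This bounds the probability by
\[
Cn^{-k\alpha/2}\int_{\mathbb R^k}\exp\Big(\sum_{i<j}\big[\min(u_i+u_j,0)-\theta(u_i+u_j)\big]\Big)\dd u,\qquad \theta=\frac{\alpha}{k-1}\in(0,1).
\]
The exponent is at most $-\min(\theta,1-\theta)\sum_{i<j}|u_i+u_j|$. The last sum is a norm on $\mathbb R^k$, because $2u_i=(u_i+u_j)+(u_i+u_l)-(u_j+u_l)$ for distinct $i,j,l$. Hence the integral is finite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The upper bound on $b$ follows from $am\le n^{\gamma_0}$. At $z=n^{1/\alpha}$, the increasing function $n(z/n)^{2(\alpha-1)}$ equals $n^{(2-\alpha)(2-1/\alpha)}$. This is smaller than $am$ by a power of $n$, by Lemma~\ref{lem:mean} and because $2-1/\alpha<3/2\le k/2$. The lower bound on $b$ follows.

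By~\eqref{eq:tri} and~\eqref{eq:b}, we have $I_n(z)\le C(z/b)^{2(\alpha-1)}am$ for all $z>0$. For $\sqrt n\le z\le n$, put $y=n/z$ and restrict the expectation to $W,W'>y$. Then the factor of $f_n$ involving both $W$ and $W'$ is at least $y^2/(\mu n)$, and all other factors are at least $1/\mu$. Thus
\[
I_n(z)\ge C^{-1}n^2y^{-2\alpha}\,y^2/n=C^{-1}(z/b)^{2(\alpha-1)}am.
\]
These two bounds give $b/A\le c_a(n)\le Ab$ for a large constant $A$.
\end{proof}

By Lemma~\ref{lem:scale}, it remains to show that $\prob(\K>(1+a)m)=\Theta(q^{k-2})$. The lemma also shows that $1/n\le q\le n^{-\alpha\delta}$.

\subsection{Upper bound}
For $U\subseteq[n]$, let $\F_U$ be the $\sigma$-field generated by the weights in $U$ and the edges inside $U$. Given $\F_U$, the other weights are still independent copies of $W$, and the other edges are drawn as in the model. The next lemma is the moment argument of~\cite{JOR,HMS} in our setting.

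\begin{lemma}[Adding one copy at a time]\label{lem:moment}
Let $H$ be a graph on $k$ vertices. Suppose that sets $U\subseteq[n]$ are called \emph{tame} by a rule that depends only on the weights in $U$, and that subsets of tame sets are tame. Let $X_U$ count the copies $Q$ of $H$ in the random graph for which $U\cup V(Q)$ is tame. Let $r\ge1$ be an integer and let $M$ be deterministic. If $\E[X_U\mid\F_U]\le M$ for every fixed $U$ with $|U|\le kr$, then
\[
\E\big[N(H)^r\,\mathbf 1_{\{[n]\text{ is tame}\}}\big]\le M^r .
\]
\end{lemma}

\begin{proof}
Let $Z_s$ count the sequences $(Q_1,\dots,Q_s)$ of copies of $H$, repetitions allowed, that are present in the graph and whose vertex sets have a tame union $U$. For a fixed sequence in the complete graph, the indicator $J$ that it is counted is $\F_U$-measurable. Summing over sequences, for $1\le s<r$,
\[
\E[Z_{s+1}]=\sum\E[JX_U]\le M\sum\E[J]=M\,\E[Z_s].
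\]
Also $\E[Z_1]=\E[X_\emptyset]\le M$. Finally, $Z_r=N(H)^r$ whenever $[n]$ is tame.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cliques}]
Let $\varepsilon\in(0,1)$ be a constant to be chosen below, and let $t=(bn^{1/\alpha})^{1/2}$. Then $nt^{-\alpha}=q^{1/2}$ and $t/b\le n^{-\delta/2}$. Call $U$ tame if
\begin{center}
fewer than $k-2$ of its weights exceed $\varepsilon b$, and fewer than $2(k-2)$ exceed $t$.
\end{center}
A union bound gives
\begin{equation}\label{eq:wild}
\prob([n]\text{ is not tame})\le\big(n\prob(W>\varepsilon b)\big)^{k-2}+\big(n\prob(W>t)\big)^{2(k-2)}=O(q^{k-2}).
\end{equation}

We apply Lemma~\ref{lem:moment} to $k$-cliques with $r=\lceil\log^2n\rceil$. Fix $U$ with $|U|\le kr$ and condition on $\F_U$. We may assume that $U$ is tame, since otherwise $X_U=0$. For $S\subseteq U$ with $|S|\le k$, let $e(S)$ be the conditional expected number of $k$-cliques that meet $U$ exactly in $S$.

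\smallskip\noindent\textbf{Case $S=\emptyset$.} The clique lies outside $U$, so $e(S)\le m$.

\smallskip\noindent\textbf{Case $1\le|S|\le k-3$.} The vertices outside $U$ form a smaller clique, of size at least $3$. By Lemma~\ref{lem:mean}, $e(S)\le m_n^{(k-|S|)}\le Cn^{-(2-\alpha)/2}m$.

\smallskip\noindent\textbf{Case $|S|=k-2$.} Let $w$ be the smallest weight in $S$. By tameness, $w\le\varepsilon b$. The two vertices outside $U$ form a triangle with the vertex of weight $w$, so~\eqref{eq:tri} and~\eqref{eq:b} give $e(S)\le C(w/b)^{2(\alpha-1)}am$. By tameness again, at most $4^k$ sets $S$ have $w>t$, and each of them has $e(S)\le C\varepsilon^{2(\alpha-1)}am$. All other sets have $e(S)\le Cn^{-\delta(\alpha-1)}am$.

\smallskip\noindent\textbf{Case $|S|=k-1$.} By tameness, two vertices of $S$ have weight at most $b$, and the vertex outside $U$ is adjacent to both. By~\eqref{eq:codeg} and~\eqref{eq:b}, $e(S)\le C(b/n)^{2-\alpha}am\le Cn^{-\delta(2-\alpha)}am$.

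\smallskip\noindent\textbf{Case $|S|=k$.} Here $e(S)\le1$.

\smallskip
There are $O(\log^{2k}n)$ sets $S$ in total. Apart from the empty set and the at most $4^k$ sets singled out above, each has $e(S)$ smaller than $am$ by a fixed power of $n$. Therefore
\[
\E[X_U\mid\F_U]\le m+C\varepsilon^{2(\alpha-1)}am+o(am)\le(1+a/2)m,
\]
once $\varepsilon$ is small enough. By Lemma~\ref{lem:moment} and Markov's inequality,
\[
\prob\big(\K>(1+a)m,\ [n]\text{ is tame}\big)\le\Big(\frac{1+a/2}{1+a}\Big)^r=e^{-\Omega(\log^2n)}.
\]
This is $o(q^{k-2})$ because $q\ge1/n$. Adding~\eqref{eq:wild} completes the proof.
\end{proof}

\subsection{Lower bound}
Since constant factors do not matter, we can take the hubs so large that they create all $(1+a)m$ cliques by themselves.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cliques}]
Let $A\ge1$ be a constant to be chosen below and put $y=n/(Ab)$, so that $1\le y\le\sqrt n$. Split $[n]$ into two halves $V_1$ and $V_2$. The number of vertices in $V_1$ with weight above $Ab$ is binomial with mean $\Theta(q)=o(1)$, so it equals $k-2$ with probability $\Theta(q^{k-2})$. As $b^2\ge n$, these hubs then form a clique with probability at least $C^{-1}$. Condition on an outcome of $\F_{V_1}$ in which both events occur.

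Let $D$ be the set of vertices in $V_2$ that have weight above $y$ and are adjacent to all the hubs. Since $Aby=n$, each vertex of $V_2$ belongs to $D$ independently with probability at least $C^{-1}y^{-\alpha}$. As $ny^{-\alpha}\to\infty$, Chebyshev's inequality gives $|D|\ge C^{-1}ny^{-\alpha}$ with high probability.

Now reveal everything except the edges inside $V_2$. The pairs in $D$ are edges independently, each with probability at least $y^2/(\kappa n)$. So the number of edges in $D$ dominates a binomial random variable with mean at least
\[
C^{-1}(ny^{-\alpha})^2\,y^2/n=C^{-1}A^{2(\alpha-1)}am,
\]
where $C$ does not depend on $A$. As $a\ge a_0$, we can choose $A$ so that this mean is at least $2(1+a)m$. By Chebyshev's inequality, $D$ then spans more than $(1+a)m$ edges with high probability. Each of these edges forms a different $k$-clique with the hubs. Hence $\prob(\K>(1+a)m)=\Omega(q^{k-2})$.
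\end{proof}

\section{LD for general subgraphs (proof of Theorem~\ref{thm:subgraphs})}\label{sec:subgraphs}
For $S\subseteq[k]$, let $\Phi_S(\beta)$ be $\Phi(\beta)$ with the terms of the vertices in $S$ and of the edges inside $S$ omitted. This exponent governs the extensions of a given copy of $H[S]$ to a copy of $H$. Let $\beta^S$ be obtained from $\beta$ by replacing $\beta_i$ with $\max(\beta_i,1/\alpha)$ for each $i\in S$. This change leaves $\Psi$ fixed and does not decrease $\Phi_S$. It also makes the omitted terms vanish, since $2/\alpha>1$. Thus
\begin{equation}\label{eq:raise}
\Psi(\beta^S)=\Psi(\beta),\qquad \Phi_S(\beta)\le\Phi(\beta^S).
\end{equation}
This observation controls overlapping copies in both bounds.

\begin{proof}[Proof of Theorem~\ref{thm:subgraphs}]
\textbf{Upper bound.}
Fix $\gamma'\in(0,\gamma)$ and put $\rho=R(\gamma')$. By left-continuity, it suffices to bound the upper limit by $\rho$, and we may assume that $\rho<0$. Let $\xi_v=\min(\log W_v/\log n,1)$. Since all weights are at least $1$, we have $\min(W_uW_v/n,1)=n^{\min(\xi_u+\xi_v-1,0)}$. Call $U$ tame if
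\[
\sum_{v\in T}\min(1-\alpha\xi_v,0)>\rho\qquad\text{for all $T\subseteq U$ with $|T|\le k$.}
\]
If $\rho=-\infty$, every set is tame. Otherwise, if $[n]$ is not tame, then some $T$ with $1\le|T|\le k$ has $\prod_{v\in T}W_v^\alpha\ge n^{|T|-\rho}$. For each $\lambda\in(0,1)$ we have $\E[W^{\lambda\alpha}]<\infty$, so Markov's inequality and a union bound show that this event has probability $O(n^{(1-\lambda)k+\lambda\rho})$. Hence $\prob([n]\text{ is not tame})\le n^{\rho+o(1)}$.

Fix a constant $r$ and a set $U$ with $|U|\le kr$. Classify the embeddings $\phi$ of $H$ by the set $S=\phi^{-1}(U)$, the restriction $\phi|_S$, and the vector $\beta$ obtained by rounding each $\xi_{\phi(i)}$ down to a multiple of $1/\log n$. There are $O(\log^kn)$ classes. By~\eqref{eq:tail} and~\eqref{eq:kernel}, the expected size of a class given $\F_U$ is $O(n^{\Phi_S(\beta)})$. If $U\cup\phi([k])$ is tame, then $\Psi(\beta)>R(\gamma')$, so~\eqref{eq:raise} and the definition of $R$ give $\Phi_S(\beta)\le\Phi(\beta^S)<\gamma'$. Lemma~\ref{lem:moment} therefore applies with $M=O(n^{\gamma'}\log^kn)$. Tameness is determined by the weights, so by Jensen's inequality the same moment bound holds for $C^{(n)}(H)$. For both choices of $X$, we obtain
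\[
\prob(X>n^\gamma,\ [n]\text{ is tame})\le n^{-r(\gamma-\gamma')+o(1)}.
\]
As $r$ is arbitrary, the upper limit is at most $\rho$.

\smallskip\noindent\textbf{Lower bound.}
Fix $\gamma'>\gamma$ with $R(\gamma')>-\infty$; if there is no such $\gamma'$, there is nothing to prove. Let $\beta$ maximize $\Phi$ on the compact set $\{\Psi\ge R(\gamma')\}$. Then $\Phi(\beta)\ge\gamma'$, and~\eqref{eq:raise} gives $\Phi_S(\beta)\le\Phi(\beta)$ for every $S$.

Split $[n]$ into $k$ parts of nearly equal size. The number of vertices in the $i$th part with weight above $n^{\beta_i}$ is binomial with mean $\Theta(n^{1-\alpha\beta_i})$. For a small constant $\sigma>0$, it is therefore at least $n_i=\lceil\sigma n^{1-\alpha\beta_i}\rceil$ with probability $\Omega(n^{\min(1-\alpha\beta_i,0)})$. With probability $\Omega(n^{\Psi(\beta)})$ this happens in every part. Condition on such weights, and pick a set $D_i$ of $n_i$ of these vertices in the $i$th part.

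For each $\{i,j\}\in E_H$, delete edges independently so that each pair between $D_i$ and $D_j$ is present with probability exactly $\kappa^{-1}n^{\min(\beta_i+\beta_j-1,0)}$. Let $Y\le N(H)$ count the embeddings of $H$ in the resulting graph that map each $i$ into $D_i$. Then $\E[Y]=\Theta(n^{\Phi(\beta)})$, and in particular $C^{(n)}(H)\ge\E[Y]>2n^\gamma$. Grouping pairs of embeddings by the set $S$ on which they agree gives
\[
\E[Y^2]\le\E[Y]\sum_{S\subseteq[k]}O(n^{\Phi_S(\beta)})=O(\E[Y]^2).
\]
By the Paley--Zygmund inequality, $\prob(Y\ge\E[Y]/2)\ge\E[Y]^2/(4\E[Y^2])=\Omega(1)$. Thus $\prob(X>n^\gamma)=\Omega(n^{R(\gamma')})$ for both choices of $X$. Now let $\gamma'\downarrow\gamma$.
\end{proof}

\begin{remark}[Failure at a jump]\label{rem:jump}
Let $H$ be the triangle, let $4/3<\alpha<2$ and $\gamma=1$, and take $p_n(x,y)=\mu^{-2}\min(xy/n,1)$. The vector $\beta=(1,0,0)$ shows that $R(1)\ge1-\alpha$. Fix a small $\eta>0$, and call $U$ tame if at most one of its weights exceeds $n^{1-\eta}$. Then $[n]$ fails to be tame with probability $O(n^{2(1-\alpha+\alpha\eta)})$.

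Let $r=\lceil\log^2n\rceil$, and condition on $\F_U$ for a tame $U$ with $|U|\le3r$. The expected number of triangles that meet $U$ exactly in its heaviest vertex is at most the expected number of edges outside $U$, which is at most $n/2$. All other triangles contribute $o(n)$, by Lemma~\ref{lem:mean}, \eqref{eq:tri}, and the fact that a vertex of weight at most $n^{1-\eta}$ has $O(n^{1-\eta})$ neighbors outside $U$ on average. So Lemma~\ref{lem:moment} applies with $M=3n/4$. Letting $\eta\downarrow0$, we find for both choices of $X$ that
\[
\limsup_{n\to\infty}\frac{\log\prob(X>n)}{\log n}\le2(1-\alpha)<R(1).
\]
\end{remark}

\end{document}
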